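# Non-iterative compensation of arbitrary order for adaptive resolution simulations of multicomponent liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive resolution simulations describe one liquid with two models, and need a compensating potential to keep its density uniform. For mixtures this potential can be estimated from a single thermodynamic integration, but the estimate leaves interfacial ripples that are removed by iteration. We show that the same integration determines a potential that cancels the ripples to any order in the inverse interface width $1/w$, for any number of species. Two explicit gradient terms already reduce the density error from $O(w^{-2})$ to $O(w^{-4})$. The bounds are proved for short-ranged models in the grand canonical ensemble, under a one-phase condition on the homogeneous fluid that we verify at low density. We also show that the existing formula for mixtures can miss the atomistic densities however wide the interface is.

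---

In many soft matter problems chemical detail is needed only in a small part of the system. Adaptive resolution methods [1–4] exploit this by letting molecules diffuse from an atomistic (AT) region, through a hybrid layer, into a coarse-grained (CG) one. The two models have different thermodynamics, so a one-body field must be added to keep the densities uniform. In the force-based scheme this field is found by iteration [2]. In the Hamiltonian scheme, H-AdResS [3], it can be estimated by Kirkwood thermodynamic integration (TI) [5]. Potestio *et al.* [4] extended this free energy compensation (FEC) to mixtures, with an *Ansatz* that needs one TI for all species. They attributed the remaining ripples to correlations between molecules of different resolution, which their FEC does not capture, and suggested removing them iteratively.

Later work justified the TI route within a local equilibrium approximation [6], and used the iterated field to measure chemical potentials [7,8]. Recently Hille and Klein [9] derived part of the field at an abrupt interface from the pair distribution function, as a starting guess for the iteration. To our knowledge, no method removes the ripples with a controlled error without iterating on the dual-resolution system.

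Here we do two things. First, we replace the *Ansatz* for mixtures, which turns out to be inexact, by an exact fluctuation formula. Second, and mainly, we construct from the same homogeneous TI a compensation whose density error is smaller than any prescribed power of $1/w$. All results are analytical, and the proofs are in the Supplemental Information (SI).

We measure energies in units of $k_BT$ and consider $M$ species with reference densities $\rho_k^\star$. Molecule $a$ has species $k(a)$ and center $\mathbf R_a$. The compensated Hamiltonian is

$$
H_\Delta=K+V^{int}+\sum_a\left[V_a^{CG}+\lambda(\mathbf R_a)\,u_a\right]-\sum_a\Delta H_{k(a)}(\mathbf R_a),\qquad u_a=V_a^{AT}-V_a^{CG}. \tag{1}
$$

Here $K$ and $V^{int}$ are the kinetic and intramolecular energies, $V_a^{AT}=\frac12\sum_{b\ne a}v^{AT}_{ab}$, and likewise for $V_a^{CG}$. The resolution $\lambda$ goes from 0 (CG) to 1 (AT). The *Ansatz* of Ref. [4] is

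$$
\Delta H_k^{\rm Ans}(\lambda)=\frac1{N_k}\int_0^\lambda d\lambda'\,\Big\langle\sum_{a\in k}u_a\Big\rangle_{\lambda'}+\frac{p_k(\lambda)-p_k(0)}{\rho_k^\star}, \tag{2}
$$

where $p_k$ is the partial virial pressure. Our construction uses instead the fluctuations of the fields

$$
n_k(\mathbf y)=\sum_{a\in k}\delta(\mathbf y-\mathbf R_a),\qquad u(\mathbf y)=\sum_a u_a\,\delta(\mathbf y-\mathbf R_a). \tag{3}
$$

We make two assumptions.

(i) The molecular pair potentials are invariant under translations and rotations, and vanish when the centers are more than $r_c$ apart. Either both are non-negative, or both are bounded below and share a hard core between centers, which may be arbitrarily small. Moreover $v^{AT}=v^{CG}+\phi$ with $\phi$ bounded. Repulsions that differ between the models must therefore be capped, as is done in practice [7,9].

(ii) The TI path stays within one fluid phase, in the sense known as weak mixing [10]. There is a continuous path $\mu(\lambda)$ of chemical potentials along which the homogeneous fluid has densities $\rho_k^\star$. For all constant parameters $\theta=(\lambda,\nu)$ in a tube $\mathcal U=\{0\le\lambda\le1,\ |\nu-\mu(\lambda)|<r_0\}$, this fluid forgets its boundary conditions:

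$$
\left|\langle O\rangle_\theta^{\mathcal B,\eta}-\langle O\rangle_\theta\right|\le C(|D|)\,e^{-d/\xi}. \tag{4}
$$

The first average is grand canonical in any ball $\mathcal B$ with any allowed frozen exterior $\eta$, and the second is the bulk average. The observable satisfies $|O|\le1$ and depends only on molecules centered in a set $D\subset\mathcal B$ at distance $d$ from the boundary. The length $\xi$ and the non-decreasing function $C$ of the volume $|D|$ are the same throughout $\mathcal U$.

Condition (ii) concerns homogeneous fluids only; nothing is assumed about correlations in the hybrid layer. We prove it at low density in the SI. For a dense liquid away from phase transitions it is expected to hold, but remains a hypothesis.

Semicolons will denote joint cumulants in the homogeneous fluid at $(\lambda,\rho^\star)$, that is, in the states visited by the TI. The matrix $\chi_{kl}=\int d\mathbf y\,\langle n_k(0);n_l(\mathbf y)\rangle$ is positive definite. Differentiating the condition of constant densities along the path gives

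$$
\sum_l\chi_{kl}\,\mu_l'(\lambda)=\int d\mathbf y\,\langle n_k(0);u(\mathbf y)\rangle,\qquad \Delta\mu_k(\lambda)=\int_0^\lambda d\lambda'\,\mu_k'(\lambda'). \tag{5}
$$

Let $\tilde u=u-\sum_l\mu_l'n_l$. This is the part of the energy difference that is uncorrelated with the densities at long wavelength. The compensation we propose is

$$
\Delta H_k(\mathbf x)=\Delta\mu_k(\lambda)+\alpha_k(\lambda)\,\nabla^2\lambda+\gamma_k(\lambda)\,|\nabla\lambda|^2, \tag{6}
$$

with $\lambda=\lambda(\mathbf x)$ and

$$
\begin{aligned}
\sum_l\chi_{kl}\,\alpha_l&=\frac16\int d\mathbf y\;y^2\,\langle n_k(0);\tilde u(\mathbf y)\rangle,\\
\sum_l\chi_{kl}\,\gamma_l&=-\frac16\iint d\mathbf y\,d\mathbf z\;\mathbf y\!\cdot\!\mathbf z\,\langle n_k(0);\tilde u(\mathbf y);\tilde u(\mathbf z)\rangle-\frac16\sum_l\mu_l''\int d\mathbf y\;y^2\,\langle n_k(0);n_l(\mathbf y)\rangle .
\end{aligned} \tag{7}
$$

Equation 6 is the beginning of a series $\Delta\mu_k+\sum_{j\ge2}\psi_k^{(j)}$, generated by the recursion in Eq. S6. Each $\psi^{(j)}$ contains $j$ spatial derivatives of $\lambda$ in total. Its coefficients are built from cumulants of the same TI states, so they do not depend on the width or shape of the hybrid layer. The term $\psi^{(3)}$ vanishes. Our main result is the following.

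*Assume (i) and (ii), and fix $m\ge1$. In a periodic box with sides at least $w$, let $\lambda(\mathbf x)\in[0,1]$ have continuous derivatives obeying $|\partial^j\lambda|\le c_0w^{-j}$ for $1\le j\le m+1$. Take $\Delta H_k=\Delta\mu_k+\sum_{j=2}^m\psi_k^{(j)}$ and the grand canonical ensemble at chemical potentials $\mu(0)$. Then, for large $w$, at every point and for every species,*

$$
|\rho_k(\mathbf x)-\rho_k^\star|\le C_m\,w^{-(m+1)}. \tag{8}
$$

*The constant is independent of the box and depends on the profile only through $c_0$. In particular, for $m=3$, Eq. 6 has error $O(w^{-4})$. An error in $\Delta H_k$ of small maximum size $\sigma$ adds $O(\sigma)$ to the bound.*

The gradient terms are necessary. Suppose that a fixed smooth profile is dilated with $w$, and that $\Delta H_k$ is a fixed smooth function of $\lambda$ vanishing at $\lambda=0$, as in the TI schemes of Refs. [3,4,6]. Unless this function is $\Delta\mu_k$, the density error does not tend to zero. If it is $\Delta\mu_k$, the ripples are

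$$
\rho_k(\mathbf x)-\rho_k^\star=-\sum_l\chi_{kl}\left(\alpha_l\nabla^2\lambda+\gamma_l|\nabla\lambda|^2\right)+O(w^{-4}). \tag{9}
$$

If some $\alpha_k(1)\neq0$, no choice of profile makes the leading term vanish everywhere. Order $w^{-2}$ is then the best that such a scheme can reach.

Several ingredients have precedents. Equation 5 is the fluctuation formula for a partial molar quantity [11], applied to the TI integrand. Gradient coefficients given by moments of bulk correlations are familiar from formal density functional theory [12]. Rigorous results exist for the inverse problem of finding a potential from a density [13], and for the local density approximation to the free energy [14]. What is added here is the explicit correction for a varying resolution, its continuation to all orders, and the pointwise bound of Eq. 8.

We examine three cases. Case I is a dilute mixture of point molecules, which provides an independent check of Eq. 7. Let $v^\lambda=v^{CG}+\lambda\phi$ and $\bar\lambda=[\lambda(\mathbf x)+\lambda(\mathbf x+\mathbf y)]/2$. To first order in density, a flat profile requires

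$$
\Delta H_k(\mathbf x)=\sum_l\rho_l^\star\int d\mathbf y\,\big[e^{-v^0_{kl}(y)}-e^{-v^{\bar\lambda}_{kl}(y)}\big].
$$

Expanding $\bar\lambda$ about $\lambda(\mathbf x)$ yields

$$
\alpha_k=\frac1{12}\sum_l\rho_l^\star\int d\mathbf y\,y^2\phi_{kl}\,e^{-v^\lambda_{kl}},\qquad
\gamma_k=-\frac1{24}\sum_l\rho_l^\star\int d\mathbf y\,y^2\phi_{kl}^2\,e^{-v^\lambda_{kl}}. \tag{10}
$$

The two-molecule terms of Eq. 7, in which the partner of the molecule at the origin carries $u_b=\phi/2$, give the same expressions. Equation 10 also shows that $\alpha_k(1)$ is in general nonzero.

Case II is a binary mixture for which Eq. 2 fails. The *Ansatz* has the correct weighted sum, $\sum_k\rho_k^\star\Delta\mu_k=\Delta F/V+\Delta p$, and so equals $\Delta\mu$ for one species. It does not, however, divide this sum correctly among several species.

To see this, take point molecules with a smooth repulsive A–B potential common to both models, and no B–B interaction. Let a smooth A–A repulsion act in the AT model only. Write $f=e^{-v_{AB}}-1$ and $f_A=e^{-v_{AA}}-1$, and let $G=f*f$ be the convolution. With each pair virial shared equally by its two molecules, we find, up to $O(\rho^3)$,

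$$
\Delta\mu_B(1)=-\frac{\rho_A^{\star2}}2\int d\mathbf r\,f_A\,G,\qquad
\Delta H_B^{\rm Ans}(1)=\frac{\rho_A^{\star2}}{12}\int d\mathbf r\,f_A\,(rG'-3G). \tag{11}
$$

When the A–A repulsion has much shorter range than the A–B one, the ratio of these leading terms tends to $1/2$. The *Ansatz* then supplies half of the compensation that B needs, and the densities deep in the AT region are wrong for every $w$. This error can be numerically small, so it does not contradict the agreement reported in Ref. [4].

In Case III the AT region contains a wall or a solute, described by an external potential that is bounded below. The proof of Eq. 8 is local. The bound therefore holds, with the same compensation, beyond a distance of order $r_c\ln^2(w/r_c)$ from that potential.

For a repulsive solute of finite extent, with energy $U$, the solvation structure is controlled as well. Averages equal $\langle Oe^{-U}\rangle/\langle e^{-U}\rangle$, evaluated without the solute. The gradient terms vanish in the AT region, whose local chemical potentials are thus exactly $\mu(1)$. By Eq. 4, bounded local observables differ from their all-atom values by $O(e^{-d/\xi})$, where $d$ is the distance of the solute and the observable from the hybrid layer.

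Two practical points remain. The first is the measurement of the coefficients, which needs no particle insertions. Let $S_{kl}(q)$, $c_k(q)$ and $T_k(\mathbf q,\mathbf q')$ be the Fourier transforms of $\langle n_k;n_l\rangle$, $\langle n_k;u\rangle$ and $\langle n_k;\tilde u;\tilde u\rangle$. Equations 5 and 7 give

$$
S(q)^{-1}c(q)=\mu'-q^2\alpha+O(q^4),\qquad
6\chi\gamma=\left[\nabla_{\mathbf q}\!\cdot\!\nabla_{\mathbf q'}T+(\nabla_{\mathbf q}^2S)\,\mu''\right]_{\mathbf q=\mathbf q'=0}. \tag{12}
$$

Regressing the Fourier modes of $u$ on those of the densities thus gives $\mu'$ as an intercept and $-\alpha$ as a slope in $q^2$. These limits can be extrapolated from nonzero wavevectors in a closed box, as in structure factor methods for chemical potentials [15]. In the production Monte Carlo run, Eq. 6 is a tabulated one-body energy like any other FEC.

The second point is the scope of the bound. It is asymptotic in $w$, and says nothing about abrupt interfaces, where iteration remains the appropriate tool. Fourth-order accuracy requires a smoother switch than the customary $\cos^2$; one choice is $d\lambda/ds\propto s^4(1-s)^4$, with $s\in[0,1]$ the reduced position in the layer. We have not bounded the finite-size corrections of a closed box, nor the sampling cost of the three-point function.

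To summarize, a TI in which all molecules share one resolution determines how a mixture responds to a slowly varying resolution, to every order in its gradient. Three functions per species, $\Delta\mu_k$, $\alpha_k$ and $\gamma_k$, give the exact chemical potentials in the AT region and reduce the ripples from $O(w^{-2})$ to $O(w^{-4})$. They are computed once per state point and can be reused for slabs, spheres or any other smooth region shaped around a solute.

---

[1] M. Praprotnik, L. Delle Site, and K. Kremer, J. Chem. Phys. **123**, 224106 (2005).

[2] S. Fritsch *et al.*, Phys. Rev. Lett. **108**, 170602 (2012).

[3] R. Potestio *et al.*, Phys. Rev. Lett. **110**, 108301 (2013).

[4] R. Potestio, P. Español, R. Delgado-Buscalioni, R. Everaers, K. Kremer, and D. Donadio, Phys. Rev. Lett. **111**, 060601 (2013); arXiv:1306.6923.

[5] J. G. Kirkwood, J. Chem. Phys. **3**, 300 (1935).

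[6] P. Español *et al.*, J. Chem. Phys. **142**, 064115 (2015); arXiv:1407.7488.

[7] M. Heidari, K. Kremer, R. Cortes-Huerto, and R. Potestio, J. Chem. Theory Comput. **14**, 3409 (2018); arXiv:1802.08045.

[8] L. A. Baptista *et al.*, J. Phys.: Condens. Matter **33**, 184003 (2021).

[9] J. F. Hille and R. Klein, arXiv:2607.24574.

[10] F. Martinelli and E. Olivieri, Commun. Math. Phys. **161**, 447 (1994).

[11] J. G. Kirkwood and F. P. Buff, J. Chem. Phys. **19**, 774 (1951); F. P. Buff and R. Brout, *ibid.* **23**, 458 (1955); P. G. Debenedetti, *ibid.* **87**, 1256 (1987).

[12] R. Evans, Adv. Phys. **28**, 143 (1979).

[13] J. T. Chayes, L. Chayes, and E. H. Lieb, Commun. Math. Phys. **93**, 57 (1984); S. Jansen, T. Kuna, and D. Tsagkarogiannis, J. Funct. Anal. **284**, 109731 (2023).

[14] M. Jex, M. Lewin, and P. Madsen, arXiv:2310.18028.

[15] B. Cheng, arXiv:2205.03070; R. Savoj, X. Wang, M. Ahmed, and B. Cheng, arXiv:2608.08357.

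[16] B. Widom, J. Chem. Phys. **39**, 2808 (1963).

[17] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969), Chap. 4.

---

## Supplemental Information

We set $r_c=1$ and write $\mathcal B_L$ for the ball of radius $L$ about the origin. Constants $C,c>0$ may depend on the models, on $\mathcal U$, on $c_0$ and on the order considered, but not on $w$ or the box.

Define $X=(-u,n_1,\dots,n_M)$ and $\theta(\mathbf y)=(\lambda(\mathbf y),\nu(\mathbf y))$, with $\nu_k=\mu_k(0)+\Delta H_k$. Relative to an ideal gas of unit activity, whose internal coordinates $\omega$ follow the normalized intramolecular distribution, the statistical weight is

$$
\exp\Big[-\sum_aV_a^{CG}+\int d\mathbf y\,\theta\cdot X\Big].
$$

We call an equilibrium state *admissible* if $0\le\lambda\le1$ and all local activities, including any external potential, are at most a fixed number $z$.

**1. Moments.** By (i), the energy $W$ of inserting a molecule into an allowed configuration obeys $W\ge-E$, with $E\ge0$ independent of the profile. The insertion identity [16] reads

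$$
\langle n_k(\mathbf x)F\rangle=\Big\langle\int d\omega\,e^{\nu_k(\mathbf x)-W}F^+\Big\rangle, \tag{S1}
$$

where $F^+$ is $F$ evaluated with the added molecule. It turns every moment containing $n_k(0)$ into the average of an ordinary observable.

Iterating Eq. S1 bounds the $n$-molecule distribution functions by $(ze^E)^n$. The number of molecules in a region of bounded volume therefore has bounded moments of all orders. The same bound on $W$ shows that a region $D$ is empty with probability at least $\exp(-Mze^E|D|)$, whatever its exterior.

Divide space into unit cubes. A *cell variable* is the integral of one component of $X$ against a function supported in one cube and bounded by 1. It depends only on the $N$ molecules within distance 1 of that cube, and is bounded by $CN^2$. Hence moments of cell variables of any fixed order, with or without a factor $n_k(0)$, are uniformly bounded in admissible states.

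**2. Decay of cumulants.** Consider an admissible state whose conditional distribution in $\mathcal B_L$, given the exterior, is that of a constant $\bar\theta\in\mathcal U$. The bulk state is included, with $L=\infty$. Let $X_1,\dots,X_n$ be cell variables whose cubes lie at distances $d_1\le\dots\le d_n\le L+1$ from the origin. We claim that

$$
|\langle n_k(0);X_1;\dots;X_n\rangle|\le Ce^{-cd_n}, \tag{S2}
$$

$$
|\langle n_k(0);X_1;\dots;X_n\rangle-\langle n_k(0);X_1;\dots;X_n\rangle_{\bar\theta}|\le Ce^{-cL}. \tag{S3}
$$

For Eq. S2 we may take $d_n$ large, by step 1. With $d_0=0$, some index $i$ has $d_{i+1}-d_i\ge d_n/n$. The inner variables $n_k(0),X_1,\dots,X_i$ depend on a set of bounded volume inside $\mathcal B_{d_i+3}$. The remaining, outer variables depend only on the exterior of $\mathcal B_{d_{i+1}-1}\subset\mathcal B_L$. The gap between the two balls is $g\ge d_n/n-4$.

Let $F$ be a product of inner variables, with $n_k(0)$ represented through Eq. S1, and let $F_o$ be a product of outer ones. Discarding the part of $F$ with $|F|>Q$ changes $\langle FF_o\rangle$ by at most $\langle F^2|F_o|\rangle/Q\le C/Q$, and changes $\langle F\rangle_{\bar\theta}$ by at most $C/Q$. To the bounded part we apply Eq. 4, after conditioning on the exterior of $\mathcal B_{d_{i+1}-1}$. Choosing $Q=e^{g/2\xi}$ gives

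$$
|\langle FF_o\rangle-\langle F\rangle_{\bar\theta}\langle F_o\rangle|\le C\,(Qe^{-g/\xi}+1/Q)\le Ce^{-g/2\xi}. \tag{S4}
$$

This also holds for $F_o=1$. Every moment therefore factorizes into its inner and outer parts up to $Ce^{-g/2\xi}$. The cumulant is a polynomial in bounded moments that vanishes under exact factorization, which proves Eq. S2.

If $d_n>L/2$, Eq. S3 follows from Eq. S2 applied to both states. Otherwise, treat all variables as inner, condition on the exterior of $\mathcal B_L$, and use Eq. S4 with $F_o=1$ and $g\ge L/2-3$.

**3. The homogeneous path.** By Eq. 4 the bulk state is the limit of states in large balls with arbitrary centers. It is therefore invariant under translations and rotations.

In a ball with empty exterior, the derivative of a cumulant with respect to a constant $\theta$ is the next cumulant, summed over cubes. By Eqs. S2 and S3, the cumulants and these sums converge uniformly on $\mathcal U$ as the ball grows. The differentiation rule thus holds in the bulk. By induction and Eq. S2, the densities $\rho_k(\theta)$ and all integrals of cumulants against polynomials are smooth on $\mathcal U$, with one-sided derivatives at $\lambda=0,1$. In particular,

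$$
\frac{\partial\rho_k}{\partial\nu_l}=\chi_{kl},\qquad \frac{\partial\rho_k}{\partial\lambda}=-\int d\mathbf y\,\langle n_k(0);u(\mathbf y)\rangle .
$$

For a vector $b\ne0$, the quantity $b\cdot\chi b$ is the limiting variance per unit volume of $\sum_kb_kN_k$. Select unit cubes on a lattice of spacing 3. Given everything outside them, their contents are independent, so the variance is at least the sum of their mean conditional variances.

By step 1, the shell of unit thickness around such a cube is empty with probability bounded away from zero. In that event the cube has probability bounded away from zero of being empty, and also of holding exactly one molecule, of a species with $b_k\neq0$. Hence $\chi$ is positive definite.

It follows that $\nu\mapsto\rho(\lambda,\nu)$ is injective on each section of $\mathcal U$, these sections being convex. By the implicit function theorem $\mu(\lambda)$ is smooth. Differentiating $\rho(\lambda,\mu(\lambda))=\rho^\star$ gives Eq. 5.

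**4. Local expansion.** Consider an admissible state in the periodic box, with field $\theta=\bar\theta+\delta\theta$, where $\bar\theta\in\mathcal U$ and $|\delta\theta(\mathbf y)|\le\varepsilon(1+|\mathbf y|)$. Let $\varepsilon$ be small, put $L=\ln^2\varepsilon$, and suppose that the box contains $\mathcal B_{L+3}$. With $Y=\int_{\mathbb R^3}\delta\theta\cdot X$, we claim that

$$
\rho_k(0)=\rho_k(\bar\theta)+\sum_{n=1}^m\frac1{n!}\langle n_k(0);\underbrace{Y;\dots;Y}_{n}\rangle_{\bar\theta}+O(\varepsilon^{m+1}). \tag{S5}
$$

The cumulants are understood as sums over cubes. By Eq. S2 they converge absolutely, and the $n$th is $O(\varepsilon^n)$.

For $0\le t\le1$, let $\theta_t$ equal $\bar\theta+t\,\delta\theta$ inside $\mathcal B_{L+1}$ and $\theta$ outside. All these fields are admissible, and $t=1$ is the state of interest. The $n$th $t$-derivative of the density at the origin is $\langle n_k(0);Y_L;\dots;Y_L\rangle_t$, where $Y_L=\int_{\mathcal B_{L+1}}\delta\theta\cdot X$.

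Now $Y_L$ is a sum of $O(L^3)$ cell variables with coefficients $O(\varepsilon L)$. Step 1 alone therefore bounds this derivative by $C(\varepsilon L^4)^n$, uniformly in $t$. No decay of correlations is needed in the inhomogeneous states.

Expand about $t=0$ through order $m+1$. The remainder is $O((\varepsilon L^4)^{m+2})=o(\varepsilon^{m+1})$. The state at $t=0$ satisfies the hypothesis of step 2, because a molecule in $\mathcal B_L$ interacts only within $\mathcal B_{L+1}$. By Eqs. S2 and S3, we may replace its cumulants by bulk ones, and then $Y_L$ by $Y$. The cost is a power of $L$ times $e^{-cL}$, which is smaller than any power of $\varepsilon$. The term of order $m+1$ is then itself $O(\varepsilon^{m+1})$, which proves Eq. S5.

Outside $\mathcal B_{L+1}$ only admissibility was used. This is the locality invoked in Case III.

**5. Proof of Eq. 8.** Move the origin to $\mathbf x$ and take $\bar\theta=(\lambda(\mathbf x),\mu(\lambda(\mathbf x)))$, so that $\rho(\bar\theta)=\rho^\star$. Let $\Delta H=\Delta\mu+\sum_{j=1}^m\psi^{(j)}$. Here $\psi^{(j)}$ is a polynomial in derivatives of $\lambda$, of total order $j$, with coefficients smooth in $\lambda$ that are still to be chosen. Step 4 applies with $\varepsilon=C/w$.

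Taylor's theorem in $\mathbf y$ gives

$$
\delta\theta(\mathbf y)=\sum_{j=1}^m\delta\theta^{(j)}(\mathbf y)+O\big(w^{-m-1}(1+|\mathbf y|)^{m+1}\big),
$$

where $\delta\theta^{(j)}$ is a polynomial in $\mathbf y$ that collects the terms with $j$ derivatives of $\lambda$ at $\mathbf x$. By Eq. S2, the remainder and all products of total order above $m$ contribute $O(w^{-m-1})$ to Eq. S5.

With $Y_j=\int\delta\theta^{(j)}\cdot X$, the term of order $j\le m$ in the density is

$$
\sum_{n=1}^j\frac1{n!}\sum_{j_1+\dots+j_n=j}\langle n_k(0);Y_{j_1};\dots;Y_{j_n}\rangle_{\bar\theta}=(\chi\psi^{(j)})_k+P_k^{(j)} .
$$

This equation defines $P^{(j)}$. The function $\psi^{(j)}$ enters the left side only through the constant part of $\delta\theta^{(j)}$, so $P^{(j)}$ involves only the $\psi^{(i)}$ with $i<j$. The choice

$$
\psi^{(j)}=-\chi^{-1}P^{(j)} \tag{S6}
$$

cancels every order up to $m$, and its coefficients are smooth by step 3. This proves Eq. 8.

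If $\Delta H$ carries an additional error bounded by $\sigma$, take $\varepsilon=C(w^{-1}+\sigma)$. Every new term in Eq. S5 is $O(\sigma)$ by Eq. S2, and the remainder is $O(w^{-m-1}+\sigma)$.

It remains to compute the first three orders. With $\psi^{(1)}$ omitted,

$$
Y_1=-\int d\mathbf y\,(\mathbf y\cdot\nabla\lambda)\,\tilde u(\mathbf y).
$$

No nonzero vector is rotation invariant, so $P^{(1)}=0$ and $\psi^{(1)}=0$. Next,

$$
Y_2=\int d\mathbf y\,\Big\{-\tfrac12\big[(\mathbf y\cdot\nabla)^2\lambda\big]\,\tilde u(\mathbf y)+\sum_l\big[\tfrac12(\mathbf y\cdot\nabla\lambda)^2\mu_l''+\psi_l^{(2)}\big]\,n_l(\mathbf y)\Big\}.
$$

The second-order term is $\langle n_k;Y_2\rangle+\frac12\langle n_k;Y_1;Y_1\rangle$. Isotropy replaces $y_iy_j$ by $y^2\delta_{ij}/3$ and $y_iz_j$ by $\mathbf y\cdot\mathbf z\,\delta_{ij}/3$. Thus

$$
P_k^{(2)}=-\frac{\nabla^2\lambda}6\int y^2\langle n_k;\tilde u\rangle+\frac{|\nabla\lambda|^2}6\Big[\sum_l\mu_l''\int y^2\langle n_k;n_l\rangle+\iint\mathbf y\!\cdot\!\mathbf z\,\langle n_k;\tilde u;\tilde u\rangle\Big],
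$$

and Eq. S6 gives Eqs. 6 and 7.

Finally, $P^{(3)}$ contracts rotation-invariant tensors of rank three with $\partial_i\partial_j\partial_l\lambda$, $\partial_i\partial_j\lambda\,\partial_l\lambda$ and $\partial_i\lambda\,\partial_j\lambda\,\partial_l\lambda$. Such tensors are totally antisymmetric, while each of these products is symmetric in $i,j$. Hence $\psi^{(3)}=0$, even for chiral molecules.

**6. Necessity of the gradient terms.** Let $\Delta H=h(\lambda)$, with $h$ smooth, $h(0)=0$ and $h\not\equiv\Delta\mu$. By continuity there is a $\lambda_1$ such that $\bar\theta=(\lambda_1,\mu(0)+h(\lambda_1))$ lies in $\mathcal U$ but off the path. At points where $\lambda=\lambda_1$, Eq. S5 gives $\rho\to\rho(\bar\theta)$ as $w\to\infty$. This limit differs from $\rho^\star$ by the injectivity shown in step 3.

For $h=\Delta\mu$, step 5 with all $\psi^{(j)}=0$ gives Eq. 9. Suppose that its leading term vanishes everywhere and that $\alpha_k(1)\ne0$. Near any point where $\lambda=1$ we then have $\nabla^2\lambda+\mathbf b\cdot\nabla\lambda=0$, with the bounded field $\mathbf b=(\gamma_k/\alpha_k)\nabla\lambda$. By the strong maximum principle, $\lambda=1$ in a neighborhood of that point. The set $\{\lambda=1\}$ is thus both open and closed, which excludes the presence of a CG region.

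**7. Condition (ii) at low density.** Let $f(a,b)=e^{-v^\lambda_{ab}}-1$. Choose $I>0$ with $\int db\,|f(a,b)|\le I$ for all $a$ and $\lambda$, where the integral includes species and internal coordinates. The distribution functions in a ball $\mathcal B$ obey the Kirkwood–Salsburg equations [17]

$$
\varrho(a_1,\dots,a_n)=e^{\nu_{k(a_1)}-W}\sum_{p\ge0}\frac1{p!}\int_{\mathcal B^p}\prod_{i=1}^p\big[db_i\,f(a_1,b_i)\big]\,\varrho(a_2,\dots,a_n,b_1,\dots,b_p),
$$

where $W$ is the interaction of $a_1$ with $a_2,\dots,a_n$ and with the exterior.

Compare two exteriors. Let $s_j$ be the supremum of $I^n|\varrho-\varrho'|$ over all $n$ and all configurations farther than $j$ from the boundary. Suppose that $\kappa=zIe^{E+1}<1$. Step 1 gives $s_0\le2$. For $j\ge1$, molecule $a_1$ does not see the exterior, and every $b_i$ is farther than $j-1$ from the boundary. Therefore

$$
s_j\le ze^EI\sum_{p\ge0}\frac{s_{j-1}}{p!}=\kappa\,s_{j-1}.
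$$

By inclusion–exclusion, the two averages of an observable $|O|\le1$, supported in a set $D$ farther than $j$ from the boundary, differ by at most $2e^{2M|D|/I}\kappa^j$. A state in a larger ball is a mixture of states in $\mathcal B$ with different exteriors. The bulk limit therefore exists and obeys Eq. 4.

In this regime the Mayer series $\rho_k=e^{\nu_k}[1+O(z)]$ converges and can be inverted for small densities [17], uniformly in $\lambda$. This supplies the path $\mu(\lambda)$ and a tube of fixed radius around it.

**8. Derivation of Eq. 11.** The potentials of Case II are bounded and non-negative, so the virial series converge at low density [17]. Through third order, the only term of the free energy density that contains $\rho_B$ and differs between the models is the AAB triangle, $-\frac12\rho_A^2\rho_B\int f_AG$. Its derivative with respect to $\rho_B$ is the first expression in Eq. 11.

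Every B molecule has $u_b=0$, so only the pressure contributes to Eq. 2. In terms of the cavity function $y_{AB}$,

$$
\frac{p_B}{\rho_B}=1+\frac{\rho_A}6\int d\mathbf r\,rf'(r)\,y_{AB}(r),\qquad y_{AB}^{AT}-y_{AB}^{CG}=\rho_A\,f*f_A+O(\rho^2).
$$

Thus $\Delta H_B^{\rm Ans}(1)=\frac16\rho_A^2\int f_A\,[(rf')*f]+O(\rho^3)$. Differentiating the scaling relation

$$
\int d\mathbf y\,f(s\mathbf y)\,f(s(\mathbf r-\mathbf y))=s^{-3}G(s\mathbf r)
$$

at $s=1$ gives $2(rf')*f=rG'-3G$. This yields the second expression in Eq. 11.

Since $G$ is smooth and $G(0)=\int f^2>0$, the ratio of the two expressions tends to $1/2$ as the range of $f_A$ shrinks. At small density the AT region then has chemical potentials inside $\mathcal U$ but different from $\mu(1)$. By Eq. 4 and step 3, its interior densities differ from $\rho^\star$.

No other fixed sharing of the A–B virial repairs the *Ansatz*. Assigning a fraction $\tau$ to B gives agreement for all $f_A$ only if $\tau(rG'-3G)=-3G$. At $r=0$ this forces $\tau=1$, and hence $G'\equiv0$, which is impossible for a nonzero function of finite range.
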